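\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}

\newcommand\Top{\mathbf{Top}}
\newcommand\PTop{\mathbf{PTop}}
\newcommand\Set{\mathbf{Set}}
\newcommand\dSpace{\mathbf{d\mbox{-}Space}}
\newcommand\Mod{\operatorname{\mathbf{Mod}}}
\newcommand\cl{\operatorname{cl}}
\newcommand\ca{\mathcal{A}}
\newcommand\cb{\mathcal{B}}
\newcommand\ci{\mathcal{I}}
\newcommand\ck{\mathcal{K}}


\begin{document}
\title[Generated spaces and local presentability]{Generated spaces, local presentability and Vop\v{e}nka's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fajstrup and Rosick\'y that the objects generated by a small subcategory
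of a fibre-small topological category form a locally presentable category. For topological spaces, preordered
spaces and d-spaces the proof is in ZFC. For the general statement it uses Vop\v{e}nka's principle, and this is
unavoidable: we show that the statement is equivalent to the principle.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof, and a correction, of the main theorem of L.~Fajstrup and J.~Rosick\'y (\cite{FR}, 3.6),
which reads as follows.
\begin{itemize}
\item[(FR)] \textit{If $\ck$ is a fibre-small topological category and $\ci$ is a small full subcategory, then
the category $\ck_\ci$ of $\ci$-generated objects is locally presentable.}
\end{itemize}
This is the standard source for the local presentability of the $\Delta$-generated spaces of J.~H.~Smith
(see \cite{D}) and of their relatives; see, e.g., \cite{Ga} and \cite{AHRT}, 8.2. The argument in \cite{FR}, which is
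the only one known to us, represents $\ck$ by a Horn theory in the logic $L_{\infty,\infty}$ and filters that
theory by a chain indexed by all ordinals. We work with final lifts instead. One factorization argument shows that
$\ck_\ci$ is locally presentable exactly when $\ci$ has a property which we call tightness (\ref{criterion}),
and tightness is then checked in a few lines.

We do not prove (FR) in ZFC, and no such proof exists unless ZFC is inconsistent. The argument in \cite{FR} has a gap
(\ref{gap}), and \textit{{\rm(FR)} is equivalent to Vop\v{e}nka's principle}. We prove (FR) in full generality from
this principle (\ref{main}) and give a counterexample whenever the principle fails (\ref{counter}). The instances
used in \cite{FR}, namely its Corollaries 3.7, 4.4 and 4.7, are proved in ZFC, with explicit ranks, in Sections 5 and 6.

The closest earlier work is that of Rosick\'y, Trnkov\'a and Ad\'amek \cite{RTA}. They showed that Vop\v{e}nka's principle holds
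if and only if every cocomplete category with a small dense subcategory is locally presentable (see also \cite{AR},
6.14). Theorem \ref{main} could be deduced from this result, which we do not use. Our direct argument is a compactness
argument of a familiar kind (cf.~\cite{M}). The counterexample adapts \cite{AR}, 6.12; our change is to admit all
complete graphs in place of the terminal one, which makes the category topological. The computation of closures in
\ref{top} is a version of the classical fact that sums and quotients preserve bounds on the tightness of spaces.

\section{Locally presentable categories}

Let $\lambda$ be a regular cardinal. An object is $\lambda$-\textit{presentable} if its hom-functor preserves
$\lambda$-directed colimits. We need two basic facts (see \cite{AR}, 1.16 and 1.20). A cocomplete category having
a small dense full subcategory of $\lambda$-presentable objects is locally $\lambda$-presentable. In a locally
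presentable category, the members of any set of objects are $\lambda$-presentable for a common $\lambda$.

A \textit{graph} is a set with a binary relation, and homomorphisms are maps preserving the relation. A class of
graphs is \textit{rigid} if the only homomorphisms between its members are the identities. \textit{Vop\v{e}nka's
principle} says that there is no rigid proper class of graphs. It has the following standard reformulation
(see \cite{AR}, 6.A).
\begin{itemize}
\item[(V)] Given objects $A_i$ of a locally presentable category, indexed by all ordinals, there is a morphism
$A_i\to A_j$ for some $i<j$.
\end{itemize}
We apply (V) only to the category of all relational structures for a set of relation symbols of possibly infinite
arities, which is locally presentable (\cite{AR}, 5.30). When dealing with the principle, we work in
G\"odel--Bernays set theory with global choice, a conservative extension of ZFC. The principle implies the
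existence of measurable cardinals (see \cite{AR}, Chapter 6 and the Appendix). Hence it is false in the constructible universe.

\section{Generated objects}

Throughout this section, $U:\ck\to\Set$ is a \textit{topological} functor. This means that every cone
$(X\to UA_j)$ has a unique initial lift or, equivalently, that every cocone $(UA_j\to X)$ has a unique final lift
(see \cite{AHS}, 21.9). Since $U$ is faithful, we say that a map $UA\to UB$ \textit{is a morphism} $A\to B$ if it underlies one.
The category $\ck$ is \textit{fibre-small} if each set carries only a set of objects. This assumption is not needed
for our positive results.

We fix a small full subcategory $\ci$ of $\ck$. An object $K$ is $\ci$-\textit{generated} if a map $h:UK\to UB$ is
a morphism as soon as $hs$ is a morphism for all morphisms $s:C\to K$ with $C\in\ci$. These objects form the full
subcategory $\ck_\ci$, which contains $\ci$.

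\begin{nota}\label{plots}
A \textit{plot} in a set $X$ is an object $C\in\ci$ together with an arbitrary map $s:UC\to X$. Given a set $S$ of
plots in $X$, we write $X[S]$ for its final lift. This is the object on $X$ such that
\begin{itemize}
\item[(F)] a map $h:X\to UB$ is a morphism $X[S]\to B$ if and only if $hs$ is a morphism for each $s\in S$.
\end{itemize}
It follows that each $s\in S$ is a morphism into $X[S]$, that $X[S]$ is $\ci$-generated, and that the identity map
is a morphism $X[T]\to X[S]$ for $T\subseteq S$.
\end{nota}

\begin{rem}\label{colim}
Given a small diagram $(K_d)$ in $\ck_\ci$, let $k_d:UK_d\to X$ be the colimit of the underlying sets. Let $S$
consist of the plots $k_dt$, where $t:C\to K_d$ is a morphism and $C\in\ci$. By (F), a map $h$ is a morphism out of
$X[S]$ if and only if all $hk_d$ are morphisms. So $k_d:K_d\to X[S]$ is a colimit. Thus $\ck_\ci$ is cocomplete and
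$U$ preserves its colimits.
\end{rem}

\begin{defi}\label{tight}
For a plot $f:UC\to X$, we write $S\vdash f$ if $f$ is a morphism $C\to X[S]$. We call $\ci$
$\lambda$-\textit{tight} if, whenever $S\vdash f$, there is $T\subseteq S$ with $|T|<\lambda$ and $T\vdash f$.
We call $\ci$ \textit{tight} if it is $\lambda$-tight for some cardinal $\lambda$.
\end{defi}

\begin{theo}\label{criterion}
The category $\ck_\ci$ is locally presentable if and only if $\ci$ is tight. If $\lambda$ is regular, $\ci$ is
$\lambda$-tight and $|UC|<\lambda$ for all $C\in\ci$, then $\ck_\ci$ is locally $\lambda$-presentable.
\end{theo}
\begin{proof}
If $\ci$ is tight, any large enough regular $\lambda$ is as in the second claim. Fix such a $\lambda$.

Let $P=\{*\}[\emptyset]$. Then $\hom(P,-)\cong U$, so $P$ is $\lambda$-presentable in $\ck_\ci$. Moreover,
$\ci\cup\{P\}$ is dense. Indeed, let $(g_s:C\to B)_{s:C\to K}$ be a cocone on the canonical diagram of $K\in\ck_\ci$.
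Its components at the points $P\to K$ define a map $h:UK\to UB$. Compatibility with the points $P\to C$ gives
$g_s=hs$ for all $s$, and so $h$ is a morphism. It is the only one inducing the cocone, since its values on points are prescribed.

It remains to show that each $C\in\ci$ is $\lambda$-presentable. Let $k_d:K_d\to X[S]$ be a $\lambda$-directed
colimit, described as in \ref{colim}, and let $f:C\to X[S]$ be a morphism. Since $|UC|<\lambda$, any two
factorizations of $f$ through some $k_d$ are merged by a connecting morphism. To find a factorization, choose
$T\subseteq S$ with $|T|<\lambda$ and $T\vdash f$. Choose $Y\subseteq X$ with $|Y|<\lambda$ which contains the images
of $f$ and of all $s\in T$, and which is non-empty if $X$ is. By $\lambda$-directedness there is an index $d$ such that
\begin{enumerate}
\item[(a)] each $s\in T$ equals $k_dt_s$ for a morphism $t_s$ into $K_d$, and
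\item[(b)] there is a map $h:X\to UK_d$ with $k_dh(y)=y$ for all $y\in Y$.
\end{enumerate}
(In (b), the values outside $Y$ are arbitrary.) Then $k_dhs=k_dt_s$ for all $s\in T$. These equations involve fewer
than $\lambda$ elements altogether. Hence, after composing $h$ and all $t_s$ with one connecting morphism, we may
assume that $hs=t_s$ for all $s\in T$. By (F), $h$ is now a morphism $X[T]\to K_d$. Since $T\vdash f$, the map $hf$ is
a morphism $C\to K_d$, and $k_dhf=f$.

Conversely, let $\ck_\ci$ be locally presentable and choose $\lambda$ such that all $C\in\ci$ are
$\lambda$-presentable in it. By (F), $X[S]$ is the $\lambda$-directed colimit of the objects $X[T]$ with
$T\subseteq S$ and $|T|<\lambda$, all maps being the identity of $X$. So each morphism $f:C\to X[S]$ factorizes
through some $X[T]$, which says that $T\vdash f$.
\end{proof}

\begin{theo}\label{main}
Assume Vop\v{e}nka's principle. Then $\ck_\ci$ is locally presentable for every topological category $\ck$ and every
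small full subcategory $\ci$.
\end{theo}
\begin{proof}
Suppose that $\ci$ is not tight. Then we can recursively choose, for all ordinals $j$, a set $X_j$ and plots
$S_j\vdash f_j$ in it such that no $T\subseteq S_j$ with $|T|\leq\sup_{i<j}|S_i|$ satisfies $T\vdash f_j$.

A set of plots in $X$ is the same as a family of relations on $X$, one of arity $UC$ for each $C\in\ci$. So the two
sets $S_j$ and $\{f_j\}$ make $X_j$ a relational structure, in a signature independent of $j$. By (V), there are
$i<j$ and a map $h:X_i\to X_j$ such that
$$
T=\{hs\mid s\in S_i\}\subseteq S_j\quad\text{and}\quad hf_i=f_j.
$$
By (F), $h$ is a morphism $X_i[S_i]\to X_j[T]$, and therefore $T\vdash f_j$. Since $|T|\leq|S_i|$, this is a contradiction.
\end{proof}

\section{A counterexample}

\begin{theo}\label{counter}
Assume that Vop\v{e}nka's principle fails. Then there are a fibre-small topological category $\ck$ and a full
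subcategory $\ci$ with one object such that $\ck_\ci$ is not locally presentable.
\end{theo}
\begin{proof}
Let $\ca$ be a rigid proper class of graphs. Its members are pairwise non-isomorphic, so their cardinalities are
unbounded and we may discard the finite ones. A member of $\ca$ has no loop, since a loop gives a constant
endomorphism. It has at most one isolated vertex, since two could be swapped. Hence it has as many edges as vertices.

Call a graph \textit{reduced} if it receives no homomorphism from a member of $\ca$, and \textit{complete} if all
pairs of vertices, loops included, are edges. Every proper subgraph $G$ of some $A\in\ca$, induced or not, is reduced.
Indeed, a composite $A'\to G\hookrightarrow A$ with $A'\in\ca$ must be the identity of $A$, which forces $G=A$.

Let $\ck$ be the category of graphs which are reduced or complete, with all homomorphisms. It is clearly fibre-small.
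Given a cone $(g_j:X\to UG_j)$ with $G_j\in\ck$, its initial lift among all graphs has an edge $(x,y)$ if and only if
each $(g_j(x),g_j(y))$ is an edge. If some $G_j$ is reduced, the lift is reduced, because it maps to $G_j$.
Otherwise all $G_j$ are complete, and so is the lift. Thus the lift lies in $\ck$, and $\ck$ is topological.

Let $\ci=\{E\}$, where $E$ is the graph $0\to1$. It is isomorphic to a proper subgraph of a member of $\ca$, so it
lies in $\ck$. Plots in a set $X$ are just pairs of elements of $X$. Take $A=(X,S)\in\ca$, regard its edge set $S$ as
a set of plots, and let $f=(x,x)$ for some $x\in X$. The identity map is a homomorphism $A\to X[S]$, so $X[S]$ is not
reduced. It is therefore complete, and $S\vdash f$. On the other hand, for a proper subset $T\subsetneq S$, the graph
$(X,T)$ is reduced and satisfies (F). Hence $X[T]=(X,T)$, which has no loop, and $T\nvdash f$.

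Since $|S|$ can be arbitrarily large, $\ci$ is not tight. By \ref{criterion}, $\ck_\ci$ is not locally presentable.
\end{proof}

\begin{coro}\label{equiv}
The statement {\rm(FR)} is equivalent to Vop\v{e}nka's principle. In particular, it is false in the constructible universe.
\end{coro}

\begin{rem}\label{gap}
The proof of \cite{FR}, 3.6 writes a Horn theory $T$ as the union of a chain of sets $T_i$ and asserts that the
concrete left adjoints $F_i:\Mod(T_i)\to\Mod(T)$ are full. This is the step that fails. Let $T_i$ say that a binary
relation is reflexive, and let $T$ add transitivity. Then $F_i$ is the transitive closure. A non-transitive model $A$ of
$T_i$ and its closure $\bar A$ have the same image under $F_i$, but the identity map is not a homomorphism
$\bar A\to A$.
\end{rem}

\section{Generated spaces}

From now on we work in ZFC.

\begin{theo}\label{top}
Let $\ci$ be a small full subcategory of $\Top$ and $\kappa$ an infinite cardinal with $|UC|\leq\kappa$ for all
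$C\in\ci$. Then $\ci$ is $(2^\kappa)^+$-tight, and so $\Top_\ci$ is locally $(2^\kappa)^+$-presentable.
\end{theo}
\begin{proof}
A set is closed in $X[S]$ if and only if its preimage under each $s\in S$ is closed. Write $\cl_S$ for the closure in
$X[S]$; it grows with $S$. We claim that, for every $M\subseteq X$,
$$
\cl_SM=\bigcup\{\cl_TM\mid T\subseteq S,\ |T|\leq\kappa\}.
$$
The right-hand side $F$ lies between $M$ and $\cl_SM$, so it suffices to show that $F$ is closed in $X[S]$.
Let $s\in S$. The set $s^{-1}(F)$ has at most $\kappa$ points. Choosing a $T$ for each of them and taking the union
of these sets with $\{s\}$, we get $T\subseteq S$ with
$$
|T|\leq\kappa,\qquad s\in T,\qquad s^{-1}(F)=s^{-1}(\cl_TM).
$$
The last set is closed because $s$ is continuous into $X[T]$. This proves the claim.

Now, for a plot $f:UC\to X$, the relation $S\vdash f$ says that $f(c)\in\cl_Sf(B)$ whenever $B\subseteq UC$ and
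$c\in\overline B$. These are at most $2^\kappa$ conditions. By the claim, each of them already holds for a subset of
$S$ of cardinality at most $\kappa$. The union $T$ of these subsets satisfies $|T|\leq2^\kappa$ and $T\vdash f$.
\end{proof}

\begin{rem}\label{delta}
If $C$ is metrizable, only countable sets $B$ need to be tested. If also $|UC|\leq\mathfrak c=2^{\aleph_0}$, this leaves
at most $\mathfrak c$ conditions. Taking $\kappa=\mathfrak c$, we see that the category of $\Delta$-generated spaces is
locally $\mathfrak c^+$-presentable.
\end{rem}

\section{Generated ordered spaces}

The category $\PTop$ consists of spaces with a preorder and of continuous monotone maps. A \textit{d-space} (see
\cite{G}) is a space with a set of continuous paths, called \textit{dipaths}, which contains the constant paths and is
closed under concatenation and increasing reparametrization. With continuous maps preserving dipaths, these form
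the category $\dSpace$.

Both categories are topological. The final lift of a cocone of maps $s$ carries the final topology together with the
preorder generated by the pairs $(s(c),s(c'))$ for $c\leq c'$, or with the dipaths generated by the paths $s\gamma$
for dipaths $\gamma$. Indeed, a map preserves the generated relation, or the generated dipaths, as soon as it
preserves the generators.

\begin{theo}\label{dspace}
Let $\ck$ be $\PTop$ or $\dSpace$, let $\ci$ be a small full subcategory, and let $\kappa\geq\mathfrak c$ satisfy
$|UC|\leq\kappa$ for all $C\in\ci$. Then $\ck_\ci$ is locally $(2^\kappa)^+$-presentable.
\end{theo}
\begin{proof}
Let $S\vdash f$, where $f:UC\to X$. By \ref{top}, applied to the underlying spaces, there is $T_0\subseteq S$ with
$|T_0|\leq2^\kappa$ such that $f$ is continuous into $X[T_0]$. Each inequality or dipath of $X[S]$ is built from the
generators in finitely many steps, so it is present in $X[T]$ for some finite $T\subseteq S$. The object $C$ has at
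most $\kappa^{\mathfrak c}\leq2^\kappa$ inequalities or dipaths. Adding to $T_0$ such a finite set for the $f$-image of
each of them, we get $T\subseteq S$ with $|T|\leq2^\kappa$ and $T\vdash f$. Now apply \ref{criterion}.
\end{proof}

Let $\cb$ be the full subcategory of $\dSpace$ from \cite{FR}, 4.5. Its objects are the finite products of unit
intervals, each carrying either the standard or the trivial preorder, with the monotone paths as dipaths.

\begin{coro}\label{cubes}
The category $\dSpace_\cb$ is locally $\mathfrak c^+$-presentable.
\end{coro}
\begin{proof}
A cube is metrizable and has at most $\mathfrak c$ points and at most $\mathfrak c$ continuous paths. By \ref{delta},
the preceding proof therefore gives $|T|\leq\mathfrak c$.
\end{proof}

\begin{thebibliography}{AHRT}

\bibitem[AHS]{AHS} J. Ad\'amek, H. Herrlich and G. E. Strecker, \textit{Abstract and Concrete Categories}, Wiley, 1990.

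\bibitem[AHRT]{AHRT} J. Ad\'amek, M. Hu\v{s}ek, J. Rosick\'y and W. Tholen, \textit{Smallness in topology}, arXiv:2302.00050.

\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \textit{Locally Presentable and Accessible Categories},
Cambridge University Press, 1994.

\bibitem[D]{D} D. Dugger, \textit{Notes on Delta-generated spaces}, preprint, 2003.

\bibitem[FR]{FR} L. Fajstrup and J. Rosick\'y, \textit{A convenient category for directed homotopy},
Theory Appl. Categ. 21 (2008), 7--20. Our references are to the version arXiv:0708.3937.

\bibitem[Ga]{Ga} P. Gaucher, \textit{Homotopical interpretation of globular complex by multipointed d-space},
arXiv:0710.3553.

\bibitem[G]{G} M. Grandis, \textit{Directed homotopy theory, I}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 44 (2003), 281--316.

\bibitem[M]{M} J. A. Makowsky, \textit{Vop\v{e}nka's principle and compact logics}, J. Symbolic Logic 50 (1985), 42--48.

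\bibitem[RTA]{RTA} J. Rosick\'y, V. Trnkov\'a and J. Ad\'amek, \textit{Unexpected properties of locally presentable
categories}, Algebra Universalis 27 (1990), 153--170.

\end{thebibliography}

\end{document}
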